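\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Ker}{\mathrm{Ker}}
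\newcommand{\inn}[1]{\langle #1 \rangle}

\title{Higher Kac-Moody Extensions in All Dimensions and Their Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a closed spin$^c$ manifold of dimension $d$. From its Dirac operator we construct a higher central extension of degree $d+1$ of the gauge group $GL(C^\infty(X))$, and we determine all levels at which such an extension exists: they are the multiples of $\lceil (d+1)/2\rceil!$. The construction applies to every $n$-summable Fredholm module and settles a question of Kaad, Nest and Wolfson, who asked whether the Connes-Karoubi multiplicative character factorises via group homology. Its power with exponent $\lceil n/2\rceil!$ always does. For $n\geq 4$ the character itself does not, as soon as the index pairing takes the value one. For Dirac operators we compute the smallest possible exponent in every degree by means of Witt vectors. As applications we show that the higher central extension of the formal $d$-fold loop group does not pass to smooth loops when $d\geq 4$, and that a sign obstructs the extension of level one on the $2$-torus but disappears on the irrational noncommutative $2$-torus.
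\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Higher central extensions from Fredholm modules}
Let $A$ be a unital algebra over $\cc$ and let $\F$ be an $n$-summable Fredholm module over $A$, graded if $n$ is odd. Connes and Karoubi \cite{CK} attach to it the \emph{multiplicative character}
\[
M_n(\F)\colon K_n(A)\to\cc^*
\]
on algebraic $K$-theory. For $n=1$ this is a Fredholm determinant. For $n=2$ it is induced by a central extension of $GL(A)$, which for $A=C^\infty(\TT)$ is the Kac-Moody extension of the loop group, \cite{PS}.

A \emph{higher central extension} of a group $G$ is a class in $H^n(G,\cc^*)$, where $G$ carries the discrete topology. Kaad, Nest and Wolfson \cite{KNW} constructed such a class of degree $3$ on the smooth double loop group. Their cocycle is only defined up to sign and has to be squared. They conjectured that the result induces the square of the multiplicative character of the Dirac operator on $\TT^2$. They also asked the general question: does $M_n(\F)$ factorise via the Hurewicz homomorphism
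\[
h\colon K_n(A)\to H_n(GL(A),\zz)\ ?
\]
In other words, is there a higher Kac-Moody extension behind every multiplicative character?

We answer this question, and we construct the extensions which do exist. The answer involves the following numbers.

\begin{definition}\label{d:ell}
Let $0\leq d<n$ be integers with $n-d$ odd and put $m:=\lceil n/2\rceil$. We define
\[
\ell(n,d):=\begin{cases} m! & \text{for $n$ even,}\\ (m-1)!\cdot\gcd\{k \mid k \text{ divides } m \text{ and } 2k>d\} & \text{for $n$ odd.}\end{cases}
\]
In particular $\ell(n,n-1)=m!$ for all $n$, and $\ell(2m-1,0)=(m-1)!$.
\end{definition}

The module $\F$ has index maps $\ind\colon K_j(A)\to\zz$ for all $j\geq 0$ with $n-j$ odd. For $j=0,1$ these are the usual index pairings.

\begin{theorem}\label{t:exist}
Let $\F$ be an $n$-summable Fredholm module over $A$.
\begin{enumerate}
\item There is a class $c(\F)\in H^n(GL(A),\cc^*)$ such that
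\[
\inn{c(\F),h(x)}=M_n(\F)(x)^{\lceil n/2\rceil!}\qquad\text{for all } x\in K_n(A)\, .
\]
It is pulled back from a class for the universal $n$-summable Fredholm module, and this universal class is smooth.
\item Let $0\leq d<n$ with $n-d$ odd and suppose that the index maps vanish on $K_j(A)$ for $d<j<n$. This holds for instance when $\F$ is $(d+1)$-summable. Then $M_n(\F)^{\ell(n,d)}$ is induced by a class in $H^n(GL(A),\cc^*)$.
\end{enumerate}
\end{theorem}

The factorial cannot be avoided. We write $\mu_r\subseteq\cc^*$ for the group of $r$-th roots of unity.

\begin{theorem}\label{t:indexone}
Let $\F$ be an $n$-summable Fredholm module whose index pairing, with $K_0(A)$ or with $K_1(A)$, takes the value one. Then
\[
M_n(\F)(\Ker\, h)=\mu_{m!}\quad\text{if } n=2m\, ,\qquad
\mu_{(m-1)!}\subseteq M_n(\F)(\Ker\, h)\subseteq\mu_{m!}\quad\text{if } n=2m-1\, .
\]
In particular, $M_n(\F)$ does not factorise via group homology when $n\geq 4$.
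\end{theorem}

\subsection{Gauge groups and the quantisation of the level}
Let $X$ be a closed connected spin$^c$ manifold of dimension $d\geq1$ and put $A:=C^\infty(X)$. The phase of the Dirac operator yields a Fredholm module $\F_X$ which is $n$-summable for all $n>d$, \cite{Con}. Its Connes-Chern character is a cyclic cocycle on $A$ and therefore gives a cocycle on the Lie algebra of the gauge group $GL(A)$. Integrating this cocycle over smooth simplices gives the \emph{additive character} $a\colon K_n^{\rel}(A)\to\cc$ on relative $K$-theory. It satisfies $M_n(\F_X)(\partial y)=e^{2\pi i\, a(y)}$, where $\partial\colon K_n^{\rel}(A)\to K_n(A)$ is the canonical map (see Section \ref{s:char}).

\begin{definition}
A class $c\in H^n(GL(A),\cc^*)$ has \emph{level} $\kappa\in\cc$ if $\inn{c,h(\partial y)}=e^{2\pi i\,\kappa\, a(y)}$ for all $y\in K_n^{\rel}(A)$.
\end{definition}

On the circle, a multiple of the Kac-Moody cocycle integrates to the loop group exactly when the level is an integer, \cite[Chapter 4]{PS}. Our main result is the corresponding statement in every dimension and every degree. No continuity is required of the classes.

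\begin{theorem}\label{t:main}
Let $X$ be as above and let $n>d$ with $n-d$ odd. Then
\[
M_n(\F_X)(\Ker\, h)=\mu_{\ell(n,d)}\, ,
\]
and $GL(C^\infty(X))$ has a higher central extension of degree $n$ and level $\kappa$ if and only if $\kappa\in\ell(n,d)\cdot\zz$.
\end{theorem}

The answer depends on $X$ only through its dimension. In the Kac-Moody degree $n=d+1$, the smallest positive levels for $d=1,2,3,4,5,6$ are $1,2,2,6,6,24$.

\begin{example}
For $X=\TT^2$ and $n=3$ the smallest positive level is $2$. Thus the square in the conjecture of \cite{KNW} cannot be removed by any other construction of the cocycle.
\end{example}

\begin{example}
For the noncommutative $2$-torus with irrational parameter the situation is different. There the multiplicative character of degree $3$ does factorise via group homology, and the resulting higher central extension has infinite order. See Theorem \ref{t:nctorus}.
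\end{example}

\begin{example}
A representation of a Lie group $\Gamma$ on $\cc^N$ pulls $c(\F_{\TT^d})$ back to a class of degree $d+1$ on the iterated loop group $C^\infty(\TT^d,\Gamma)$. For the standard representation of $SU(N)$ with $N\geq3$ this class has infinite order in every dimension. See Proposition \ref{p:nontriv}.
\end{example}

\subsection{Relation to the tame symbol and to earlier work}
Higher central extensions of \emph{formal} double loop groups were constructed in \cite{AK,FZ}. In all dimensions, the higher tame symbol on $K_{d+1}\big(\cc((z_1))\cdots((z_d))\big)$ comes from a map of spectra, \cite{BGW}, and its square is induced by a group cohomology class. We restrict this class to Laurent polynomials and call the result
\[
c_{\mathrm{alg}}\in H^{d+1}\big(GL(\cc[z_1^{\pm1},\ldots,z_d^{\pm1}]),\cc^*\big)\, .
\]
For formal loops the exponent $2$ is therefore always sufficient. One might expect, as for $d=1$, that $c_{\mathrm{alg}}$ has a counterpart for smooth loops. This expectation fails.

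\begin{theorem}\label{t:formal}
Let $\lambda$ be a root of unity. The Steinberg symbol $\{z_1,\ldots,z_d,\lambda\}\in K_{d+1}(C^\infty(\TT^d))$ lies in the kernel of the Hurewicz homomorphism if and only if $\lambda^{\lceil(d+1)/2\rceil!}=1$. For $d\geq4$ the class $c_{\mathrm{alg}}$ is not the restriction of any class on $GL(C^\infty(\TT^d))$.
\end{theorem}

Two special cases of our computation are classical. For $A=\cc$ the number $(m-1)!$ is the ratio between a Chern class and the Chern character on a sphere, and the corresponding extension is a class of Cheeger and Simons \cite{CS}. Our construction follows their pattern. In degree $3$ the Hurewicz homomorphism kills $\{-1\}\cdot K_2$, see \cite{Sah}, and this accounts for the factor $2$ on surfaces. General bounds for the Hurewicz kernel are due to Arlettaz \cite{Arl}.

Lott \cite{Lot} and Bunke \cite{Bun} have defined higher analogues of the determinant line for families of Dirac operators whose index is trivial on a suitable skeleton. For gauge groups in dimension $d\geq2$ the index is non-trivial in lower degrees, and the formula for $\ell(n,d)$ records the effect of this. Proposition \ref{p:rigid} below is a smooth variant of a theorem of Fischer and Prasolov, see \cite{Ros}, and Proposition \ref{p:bott} is close to results of Karoubi \cite[Appendice 4]{Kar}.

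The idea of the proofs is to compare $BGL(A)^+$ with a space $W_d$ which is obtained from $BU$ or $U$ by killing the Chern character in degrees above $d$. Summability makes these components of the Chern character vanish on $BGL(A)^+$, and this produces the extensions. For a manifold, rigidity provides a map from $W_d$ into $BGL(A)^+$, and this produces the obstructions. A single identity for Witt vectors shows that the two bounds agree.

\begin{remark}
We do not identify $c(\F_{\TT^2})$ with the class constructed from a $2$-category in \cite{KNW}, and the two conjectures of that paper are neither used nor proved here. Theorem \ref{t:main} concerns the stable gauge group. A subgroup may admit extensions of smaller level.
\end{remark}

\subsection{The structure of the paper}
In Section \ref{s:char} we turn the multiplicative character into a relative cohomology class. Section \ref{s:witt} contains the computations with Witt vectors. The extensions are constructed in Section \ref{s:cocycle}, and Theorems \ref{t:indexone} and \ref{t:main} are proved in Section \ref{s:main}. In Section \ref{s:loops} we treat iterated loop groups and the noncommutative torus. Two properties of the $K$-theory of smooth functions are stated in Section \ref{s:main}, and their proofs are postponed to Section \ref{s:proofs}.

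\section{The multiplicative character as a relative cohomology class}\label{s:char}
Homology has integer coefficients unless we say otherwise. For a map of spaces $B\to Y$ we write $(Y,B)$ for the pair given by the mapping cylinder. A spectrum is \emph{connected} if its homotopy groups vanish in degrees $\leq0$, and \emph{rational} if its homotopy groups are vector spaces over $\qq$. For a rational spectrum $\mathbf R$ and any spectrum $\mathbf E$ we have
\begin{equation}\label{eq:rational}
[\mathbf E,\mathbf R]=\prod_j\mathrm{Hom}(\pi_j\mathbf E,\pi_j\mathbf R)\, .
\end{equation}
In particular, a homomorphism from $\pi_j\mathbf E$ to $\qq$ or $\cc$ determines a cohomology class of degree $j$ on $\Omega^\infty\mathbf E$. We call it the associated \emph{stable class}. It is primitive and natural in $\mathbf E$.

\begin{notation}
We put $B(A):=BGL(A)^+$ and let $\bK(A)$ denote the connected $K$-theory spectrum with this infinite loop space. For a Fr\'echet algebra $A$, the simplicial ring $C^\infty(\Delta^\bullet,A)$ gives in the same way a connected spectrum $\bK^{\tp}(A)$ with infinite loop space $B^{\tp}(A)$. The fibre of $\bK(A)\to\bK^{\tp}(A)$ is denoted by $\bK^{\rel}(A)$.
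\end{notation}

The spectrum $\bK^{\rel}(A)$ is connected and $K_j^{\rel}(A)=\pi_{j+1}(B^{\tp}(A),B(A))$. For $j\geq1$ we have the exact sequence
\begin{equation}\label{eq:les}
K_{j+1}(A)\longrightarrow K_{j+1}^{\tp}(A)\xrightarrow{\ v\ }K_j^{\rel}(A)\xrightarrow{\ \partial\ }K_j(A)\longrightarrow K_j^{\tp}(A)\, .
\end{equation}

Let $\M^{n-1}$ be the Banach algebra underlying the universal $n$-summable Fredholm module. After adding a degenerate module, any $n$-summable Fredholm module $\F$ over $A$ is the pull back of the universal one along a homomorphism $A\to\M^{n-1}$, which need not be unital. We use the following facts.

\begin{theorem}[Connes-Karoubi \cite{CK}]\label{t:ck}
The group $K_j^{\tp}(\M^{n-1})$ vanishes when $n-j$ is even, and the index identifies it with $\zz$ when $n-j$ is odd. Pairing the relative Chern character with the suitably normalised Connes-Chern character gives a homomorphism $a\colon K_n^{\rel}(\M^{n-1})\to\cc$ with $a\circ v=\ind$.
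\end{theorem}

The map $\partial$ is thus onto $K_n(\M^{n-1})$, and the universal multiplicative character is defined by $\partial y\mapsto e^{2\pi i\,a(y)}$. The character $M_n(\F)$ and the index maps of $\F$ are obtained by pull back. So is the additive character, provided that $A\to\M^{n-1}$ is continuous.

\begin{notation}
We let $\bY$ be the connected cover of $\Sigma^{n+1}KU$ and put $Y:=\Omega^\infty\bY$. Thus $Y=BU$ for $n$ odd and $Y=U$ for $n$ even. For $j\geq1$ with $n-j$ odd, $g_j\in\pi_j(Y)$ is the Bott generator and $\chi_j\in H^j(Y,\qq)$ is the stable class with value $1$ on $g_j$.
\end{notation}

The periodic $K$-theory spectrum of $\M^{n-1}$ is a $KU$-module whose homotopy is free of rank one. It is therefore equivalent to $\Sigma^{n+1}KU$, and we identify $\bK^{\tp}(\M^{n-1})$ with $\bY$. A Fredholm module then yields a map $\bK(A)\to\bY$ which induces the index maps.

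\begin{prop}\label{p:alpha}
There is a class $\alpha\in H^{n+1}(Y,B(A);\cc)$, pulled back from the universal case, which restricts to $\chi_{n+1}$ on $Y$ and satisfies
\[
M_n(\F)(\partial y)=e^{2\pi i\inn{\alpha,h(y)}}\qquad\text{for all } y\in\pi_{n+1}(Y,B(A))\, .
\]
Moreover, every element of $K_n(A)$ has the form $\partial y$.
\end{prop}
\begin{proof}
By \eqref{eq:rational}, the additive character defines a map $\Sigma\bK^{\rel}(\M^{n-1})\to\Sigma^{n+1}H\cc$. Its source is the cofibre of $\bK(\M^{n-1})\to\bY$. On infinite loop spaces we get a map $Y\to K(\cc,n+1)$ together with a null-homotopy on $B(\M^{n-1})$. This is the universal class $\alpha$. By construction its value on $y\in K_n^{\rel}(\M^{n-1})$ is $a(y)$, and its restriction to $Y$ is the stable class of $a\circ v=\ind$. The last claim holds because $\pi_n(Y)=0$.
\end{proof}

\begin{lemma}\label{l:vanish}
If $\F$ is $(d+1)$-summable, then its index maps vanish on $K_j(A)$ for all $j>d$.
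\end{lemma}
\begin{proof}
Here $j-d$ is even, so $j\geq d+2$ and $\F$ is $(j-1)$-summable. By Theorem \ref{t:ck} the map $v$ is injective on $K_j^{\tp}(\M^{j-2})$. Hence $K_j(\M^{j-2})\to K_j^{\tp}(\M^{j-2})$ is zero by \eqref{eq:les}.
\end{proof}

\section{Witt vectors and the homology of $BU$ and $U$}\label{s:witt}
In this section $n$, $d$ and $m$ are as in Definition \ref{d:ell}, and $\ell:=\ell(n,d)$.

We recall two computations of Bott \cite{Bot}. The Hopf algebra $H_*(U)$ is exterior on primitive generators $x_{2k+1}$, $k\geq0$. The Hopf algebra $H_*(BU)$ is the ring of symmetric functions, in which the power sum $p_k$ is primitive of degree $2k$. The Hurewicz images of the Bott generators are
\begin{equation}\label{eq:hur}
h(g_{2k+1})=\pm k!\cdot x_{2k+1}\qquad\text{and}\qquad h(g_{2k})=\pm(k-1)!\cdot p_k\, .
\end{equation}
The power sums generate $H_*(BU,\qq)$ freely. The \emph{Witt coordinates} $q_k\in H_{2k}(BU,\qq)$ are defined recursively by
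\begin{equation}\label{eq:witt}
p_j=\sum_{k\mid j}k\cdot q_k^{\,j/k}\, .
\end{equation}
They are integral, and $H_*(BU)=\zz[q_1,q_2,\ldots]$, see \cite{Haz}.

\begin{lemma}\label{l:integral}
There is an integral class in $H^{n+1}(Y,\qq)$ of the form $\ell\cdot\chi_{n+1}+\rho$, where $\rho$ is a rational combination of products $\chi_{j_1}\cdots\chi_{j_r}$ with $r\geq2$ and $d<j_1,\ldots,j_r<n$. In particular $m!\cdot\chi_{n+1}$ is integral.
\end{lemma}
\begin{proof}
Let $n$ be even. The primitive class $m!\cdot\chi_{n+1}$ vanishes on products and takes the value $\pm1$ on $x_{n+1}$. We may thus take $\rho=0$.

Let $n$ be odd and let $k$ be a divisor of $m$ with $2k>d$. Consider the ring homomorphism $H_*(BU)\to\zz$ which sends $q_k$ to $1$ and the other Witt coordinates to $0$. Its restriction to degree $2m$ is an integral cohomology class $s_k$. By \eqref{eq:witt} the homomorphism sends $p_j$ to $k$ if $k$ divides $j$, and to $0$ otherwise. So $\inn{s_k,p_m}=k$, and $s_k$ kills each monomial in the power sums which contains a factor $p_j$ with $2j\leq d$.

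Both the $\chi_{2j}$ and the $p_j$ are primitive. Their monomials therefore form dual bases, up to non-zero scalars. Together with \eqref{eq:hur} this gives
\[
s_k=\pm k\cdot(m-1)!\cdot\chi_{2m}+\rho_k
\]
with $\rho_k$ of the stated form. An integer combination of the $s_k$ has leading coefficient $\ell$. The last claim is the case $d=n-1$, where $\rho=0$.
\end{proof}

\begin{definition}\label{d:W}
Put $\bQ_d:=\prod_j\Sigma^jH\qq$, where $j=d+2,d+4,\ldots$. We let $\bW_d$ be the fibre of the map $\bY\to\bQ_d$ with components $\chi_j$, and put $W_d:=\Omega^\infty\bW_d$. The group $\pi_{n+1}(Y,W_d)$ is $\qq$, with $g_{n+1}$ corresponding to $1$. We let $w\in\pi_{n+1}(Y,W_d)$ be the element corresponding to $1/\ell$.
\end{definition}

\begin{lemma}\label{l:kernel}
The Hurewicz image of $\partial w\in\pi_n(W_d)$ is zero.
\end{lemma}
\begin{proof}
The fibre of $W_d\to Y$ is a product of spaces $K(\qq,j-1)$ with $j\geq2$. For each prime $p$ it has the mod $p$ homology of a point, so $H_*(Y,W_d;\zz/p)=0$. It follows that $H_*(Y,W_d)=H_*(Y,W_d;\qq)$, and that $h(w)$ is the image of the rational class $h(g_{n+1})/\ell$. We show that $h(w)$ is also the image of a class in $H_{n+1}(Y)$. Exactness then gives $h(\partial w)=\partial h(w)=0$.

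For $n$ even we have $h(g_{n+1})/\ell=\pm x_{n+1}$ and we are done. For $n$ odd put $\delta:=\ell/(m-1)!$. By \eqref{eq:hur} and \eqref{eq:witt},
\[
\pm\frac{h(g_{n+1})}{\ell}=\frac{p_m}{\delta}
=\sum_{k\mid m,\ 2k\leq d}\frac{k}{\delta}\cdot q_k^{m/k}+\sum_{k\mid m,\ 2k>d}\frac{k}{\delta}\cdot q_k^{m/k}\, .
\]
The second sum is integral by the definition of $\ell$. The first sum is a rational polynomial in the $p_j$ with $2j\leq d$. For these $j$ the generator $g_{2j}$ lifts to $W_d$. Hence the first sum lies in the image of the ring homomorphism $H_*(W_d,\qq)\to H_*(Y,\qq)$, and it maps to zero in $H_{n+1}(Y,W_d)$.
\end{proof}

The next lemma is our source of maps out of $W_d$.

\begin{lemma}\label{l:lift}
Let $\mathbf E\to\mathbf E'$ be a map of spectra with rational cofibre. Let $b\colon\bY\to\mathbf E'$ be a map such that $b_*(g_j)$ lifts to $\pi_j\mathbf E$ for all $j\leq d$. Then $b$ is covered by a map $\bW_d\to\mathbf E$.
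\end{lemma}
\begin{proof}
The composite of $b$ with the map to the cofibre vanishes on homotopy groups in degrees $\leq d$. By \eqref{eq:rational} it factors through $\bY\to\bQ_d$. Now pass to fibres.
\end{proof}

\section{The group $n$-cocycle associated to a Fredholm module}\label{s:cocycle}

\subsection{Construction}
We prove Theorem \ref{t:exist}, except for smoothness, which is Proposition \ref{p:smooth}. Since $\cc^*$ is divisible, we have $H^n(GL(A),\cc^*)=\mathrm{Hom}(H_n(B(A)),\cc^*)$.

\begin{proof}[Proof of Theorem \ref{t:exist}]
We begin with (2). That $(d+1)$-summability implies the hypothesis is Lemma \ref{l:vanish}.

For $d<j<n$ the pull back of $\chi_j$ to $B(A)$ is the stable class of the index map on $K_j(A)$, and so it vanishes. We choose a lift $\widetilde\chi_j\in H^j(Y,B(A);\qq)$. Let $\rho$ be as in Lemma \ref{l:integral}. Replacing the first factor in each of its products by the lift, we obtain a relative class $\widetilde\rho$ which restricts to $\rho$. It vanishes on the Hurewicz image of $\pi_{n+1}(Y,B(A))$, because the remaining factors pull back to zero on a disc.

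The class $u:=\ell(n,d)\cdot\alpha+\widetilde\rho$ takes integer values on the image of $H_{n+1}(Y)$ in $H_{n+1}(Y,B(A))$. The formula
\begin{equation}\label{eq:c}
\inn{c,\partial z}:=e^{2\pi i\inn{u,z}}\, ,\qquad z\in H_{n+1}(Y,B(A))\, ,
\end{equation}
therefore defines a homomorphism on the kernel of $H_n(B(A))\to H_n(Y)$. For $n$ odd this kernel is the whole group. For $n$ even we extend the homomorphism using the divisibility of $\cc^*$. Given $x\in K_n(A)$, write $x=\partial y$ as in Proposition \ref{p:alpha}. Then
\[
\inn{c,h(x)}=e^{2\pi i\,\ell(n,d)\inn{\alpha,h(y)}}=M_n(\F)(x)^{\ell(n,d)}\, .
\]

For (1) we take $d=n-1$. The hypothesis is then empty and $u=m!\cdot\alpha$. We apply the construction to $\M^{n-1}$ and define $c(\F)$ by pull back.
\end{proof}

Thus $c(\F)$ satisfies \eqref{eq:c} with $u=m!\cdot\alpha$. This determines it for $n$ odd. For $n$ even it is determined up to classes pulled back from $Y$.

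\subsection{Smoothness}
Let $G$ be a Lie group. On the category of Euclidean spaces $S=\rr^k$ and smooth maps, consider the presheaves of spaces
\[
S\mapsto BC^\infty(S,G)\qquad\text{and}\qquad S\mapsto K(C^\infty(S,\cc^*),n)\, .
\]
We call a class in $H^n(G,\cc^*)$ \emph{smooth} if it is the value at the point of a morphism between them in the homotopy category of presheaves. Such a morphism classifies an extension of smooth higher groups. Smoothness is preserved by pull back along smooth homomorphisms.

\begin{prop}\label{p:smooth}
The universal class can be chosen so that it is smooth on $GL_N(\M^{n-1})$ for all $N$.
\end{prop}
\begin{proof}
Put $\M_S:=C^\infty(S,\M^{n-1})$. The space $\Omega^\infty\bK^{\rel}(\M_S)$ is the plus construction of the simplicial set $R_S:=GL(C^\infty(\Delta^\bullet,\M_S))/GL(\M_S)$. For $S$ a point, the additive character is by definition the Hurewicz map followed by an explicit cocycle on $R_S$. This cocycle integrates over a simplex $\sigma$ a differential form built from $d\sigma\cdot\sigma^{-1}$ and the Connes-Chern character, see \cite{CK,Kaa}. Applying the formula at each point of $S$, we get a cocycle on $R_S$ with values in $C^\infty(S)$ which is natural in $S$.

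For a connected spectrum $\mathbf E$, the rational Hurewicz map of $\Omega^\infty\mathbf E$ is induced by a natural map of spectra. To see this, represent the rationalisation of $\mathbf E$ by a connected simplicial vector space $V$ over $\qq$. The natural map $\qq[V]\to\prod_k\mathrm{Sym}^k(V)$, $[x]\mapsto\exp(x)$, is multiplicative and takes the Hurewicz image of a homotopy class to the same class in $\mathrm{Sym}^1(V)$. The homotopy of either side is the free graded commutative algebra on $\pi_*V$, so the map is a weak equivalence. Its inverse on $\mathrm{Sym}^1(V)$ is the map we want.

Combining the two paragraphs, we obtain a morphism of presheaves of spectra $\bK^{\rel}(\M_S)\to\Sigma^nHC^\infty(S)$ which induces $a$ at the point. As in Proposition \ref{p:alpha} it gives a morphism
\[
\boldsymbol\alpha\colon B^{\tp}(\M_S)\to K(C^\infty(S),n+1)
\]
with a null-homotopy on $B(\M_S)$. By homotopy invariance the source is equivalent to the constant presheaf $Y$, and morphisms out of a constant presheaf are determined at the point. By Lemma \ref{l:integral} we may therefore lift $m!\cdot\boldsymbol\alpha$ to $K(\zz,n+1)$. The lift and the null-homotopy define a morphism from $B(\M_S)$ to the fibre of $K(\zz,n+1)\to K(C^\infty(S),n+1)$. This fibre is $K(C^\infty(S,\cc^*),n)$.

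At the point the construction reads as follows. Represent $\alpha$ by a cocycle vanishing on $B(\M^{n-1})$ and write $m!\cdot\alpha=s+\delta b$ with $s$ integral. The resulting class is represented by the restriction of $e^{2\pi ib}$, and it satisfies \eqref{eq:c}.
\end{proof}

\section{The Hurewicz kernel and main result}\label{s:main}
Let $X$ be a closed connected manifold of dimension $d\geq0$, so that $K_j^{\tp}(C^\infty(X))=K^{-j}(X)$. We choose a chart $\rr^d\subseteq X$. For $j-d$ even we let $\beta_j\in K^{-j}(X)$ be the image of the Bott generator in the compactly supported $K$-theory of $\rr^d$. The following two results are proved in Section \ref{s:proofs}.

\begin{prop}\label{p:rigid}
The spectrum $\bK^{\rel}(C^\infty(X))$ is rational.
\end{prop}

\begin{prop}\label{p:bott}
For $1\leq j\leq d$ with $j-d$ even, the class $\beta_j$ lifts to $K_j(C^\infty(X))$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:indexone}]
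The inclusion $M_n(\F)(\Ker\,h)\subseteq\mu_{m!}$ follows from Theorem \ref{t:exist}.

Let $d\in\{0,1\}$ be such that $n-d$ is odd and choose $\xi\in K_d(A)$ of index one. Let $K(\cc)\to ku$ be the comparison map of connective ring spectra. Suspending $d$ times and taking connected covers, we get a map $\mathbf E\to\bY$. Its cofibre is $\Sigma^{d+1}\bK^{\rel}(\cc)$. This spectrum has no homotopy in degrees $\leq d$, and it is rational by Proposition \ref{p:rigid} for a point. Lemma \ref{l:lift} gives a map $\bW_d\to\mathbf E$ over $\bY$.

Multiplication by $\xi$ gives a map $\mathbf E\to\bK(A)$. It lies over $\bY$, because the map to the topological $K$-theory of $\M^{n-1}$ is linear over $K(\cc)$ and sends $\xi$ to the generator. Altogether we have a map of pairs $(Y,W_d)\to(Y,B(A))$ which is the identity on $Y$.

Let $y$ be the image of the element $w$ from Definition \ref{d:W}. Then $\ell(n,d)\cdot y$ is the image of $g_{n+1}$, so $\inn{\alpha,h(y)}=1/\ell(n,d)$. Thus $M_n(\F)(\partial y)$ generates $\mu_{\ell(n,d)}$, while $h(\partial y)=0$ by Lemma \ref{l:kernel}. It remains to note that $\ell(2m,1)=m!$ and $\ell(2m-1,0)=(m-1)!$.
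\end{proof}

By Proposition \ref{p:rigid}, elements of $K_n^{\rel}(C^\infty(X))$ can be multiplied by rational numbers.

\begin{prop}\label{p:element}
Let $n>d$ with $n-d$ odd and put $y:=\ell(n,d)^{-1}\cdot v(\beta_{n+1})\in K_n^{\rel}(C^\infty(X))$. Then $h(\partial y)=0$.
\end{prop}
\begin{proof}
Put $A:=C^\infty(X)$. The class $\beta_{n+1}$ defines a $KU$-linear map from $\Sigma^{n+1}KU$ to the periodic $K$-theory of $A$. On connected covers this is a map $b\colon\bY\to\bK^{\tp}(A)$ with $b_*(g_j)=\beta_j$. By Propositions \ref{p:rigid} and \ref{p:bott} we may apply Lemma \ref{l:lift} to $\bK(A)\to\bK^{\tp}(A)$. We get a map of pairs $(Y,W_d)\to(B^{\tp}(A),B(A))$. It sends $\ell(n,d)\cdot w$ to $v(\beta_{n+1})$, and hence $w$ to $y$. The claim follows from Lemma \ref{l:kernel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $\ell:=\ell(n,d)$. The module $\F_X$ is $(d+1)$-summable, so Theorem \ref{t:exist} gives a class inducing $M_n(\F_X)^\ell$. This shows that $M_n(\F_X)(\Ker\,h)\subseteq\mu_\ell$, and the powers of the class realise all levels in $\ell\cdot\zz$.

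By the Atiyah-Singer index theorem we have $\ind(\beta_{n+1})=\pm1$. The element $y$ of Proposition \ref{p:element} therefore satisfies $a(y)=\pm1/\ell$. So $\partial y$ lies in $\Ker\,h$ and its multiplicative character generates $\mu_\ell$. Finally, if $c$ has level $\kappa$, then
\[
1=\inn{c,h(\partial y)}=e^{\pm2\pi i\kappa/\ell}\, ,
\]
and $\kappa\in\ell\cdot\zz$.
\end{proof}

\section{Iterated loop groups and the noncommutative torus}\label{s:loops}
In the first two subsections we take $A:=C^\infty(\TT^d)$ with $d\geq1$, and we put $n:=d+1$ and $m:=\lceil n/2\rceil$.

\subsection{Comparison with formal loops}
We first describe $c_{\mathrm{alg}}$. The boundary maps of $d$ localisation sequences compose to a map of spectra
\[
K\big(\cc((z_1))\cdots((z_d))\big)\to\Sigma^dK(\cc)\, .
\]
In degree $d+1$ it induces the higher tame symbol, which sends $\{z_1,\ldots,z_d,\lambda\}$ to $\lambda^{\pm1}$, see \cite{BGW}. The functor $V\mapsto\det(V)^{\otimes2}$ from vector spaces to ungraded lines is symmetric monoidal, so it defines a map $K(\cc)\to\Sigma H\cc^*$. Composing the two maps and restricting to Laurent polynomials gives $c_{\mathrm{alg}}$. By construction,
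\begin{equation}\label{eq:alg}
\inn{c_{\mathrm{alg}},h\{z_1,\ldots,z_d,\lambda\}}=\lambda^{\pm2}\, .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:formal}]
Let $g\in K_2^{\tp}(\cc)$ be a generator. The group $K_1^{\rel}(\cc)$ is a vector space over $\qq$ and its quotient by $\zz\cdot v(g)$ is $\cc^*$. Hence $\lambda=\partial(t\cdot v(g))$ for some $t\in\qq$, and the order of $\lambda$ is the order of $t$ in $\qq/\zz$.

The symbol $\{z_1,\ldots,z_d\}\in K_d(A)$ maps to $\pm\beta_d$ in topological $K$-theory. The comparison map is a map of ring spectra, so multiplication by this symbol takes the sequence \eqref{eq:les} for $\cc$ to the one for $A$. This gives
\[
\{z_1,\ldots,z_d,\lambda\}=\pm\partial\big(t\cdot v(\beta_{n+1})\big)\, .
\]
If $m!\cdot t\in\zz$, then the Hurewicz image vanishes by Proposition \ref{p:element}. Otherwise $c(\F_{\TT^d})$ takes the value $e^{\pm2\pi i\,m!\,t}\neq1$ on it.

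Now let $d\geq4$ and let $\lambda$ have order $3$. Then $3$ divides $m!$. The homology class in \eqref{eq:alg} thus dies in $GL(A)$, although $c_{\mathrm{alg}}$ is non-trivial on it.
\end{proof}

\subsection{Non-triviality for finite dimensional structure groups}
Let $\Gamma$ be a Lie group with a smooth representation on $\cc^N$.

\begin{prop}\label{p:nontriv}
Suppose that the weights $k_1,\ldots,k_N$ of some smooth homomorphism $\gamma\colon\TT\to\Gamma$ satisfy $\nu:=\sum_ik_i^{d+1}\neq0$. Then the pull back of $c(\F_{\TT^d})$ to $C^\infty(\TT^d,\Gamma)$ has infinite order.
\end{prop}
\begin{proof}
Consider the homomorphism $\zz^d\times\TT\to C^\infty(\TT^d,\Gamma)$ given by $(j,\lambda)\mapsto\gamma(\lambda\cdot z_1^{j_1}\cdots z_d^{j_d})$. For each $r\geq1$ it induces a map of pairs
\[
B\zz^d\times(\cc P^\infty,B\mu_r)\to(Y,B(A))\, .
\]
The associated vector bundle on $B\zz^d\times\cc P^\infty\times\TT^d$ is $\bigoplus_iL^{\otimes k_i}$, where $L$ is the tensor product of the Hopf bundle and the Poincar\'e bundle. By the index theorem for families,
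\[
\inn{\chi_{d+2},[B\zz^d\times\cc P^1]}=\pm\int_{B\zz^d\times\cc P^1\times\TT^d}\sum_ie^{k_ic_1(L)}=\pm\nu\, .
\]
The group $H_2(\cc P^\infty,B\mu_r)$ has a generator $e$ with $r\cdot e=[\cc P^1]$. Hence $\inn{\alpha,[B\zz^d]\times e}=\pm\nu/r$. By \eqref{eq:c}, the class takes the value $e^{\pm2\pi i\,m!\,\nu/r}$ on a cycle in the subgroup $\zz^d\times\mu_r$. The orders of these values are unbounded as $r$ grows.
\end{proof}

For $SU(N)$ with $N\geq3$ one may take the weights $1,1,-2,0,\ldots,0$. For $d=2$ and $\Gamma=\cc^*$ the value in the proof is $\lambda^{\pm2}$ with $\lambda=e^{2\pi i/r}$. Up to orientation, this is the value found in \cite{KNW} on the same cycle.

\subsection{The noncommutative torus}
Let $\theta$ be irrational and let $A_\theta$ be the smooth noncommutative $2$-torus with its trace $\tau$. The trace is injective on $K_0(A_\theta)$, \cite{PV,Rie}. The Dirac operator defines a graded $3$-summable Fredholm module $\F_\theta$, for which the Rieffel projection has index $\pm1$, \cite{Con}.

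\begin{theorem}\label{t:nctorus}
For $n=2m-1\geq3$ we have $M_n(\F_\theta)(\Ker\,h)=\mu_{(m-1)!}$. In particular, $M_3(\F_\theta)$ is induced by a class in $H^3(GL(A_\theta),\cc^*)$. Every such class has infinite order.
\end{theorem}
\begin{proof}
Sending a smooth path $\sigma$ of invertible matrices to $\int\tau(\sigma'\sigma^{-1})$ defines a homomorphism $K_1^{\rel}(A_\theta)\to\cc$, as in \cite{HS}. On the Bott loop of a projection $e$ it takes the value $2\pi i\,\tau(e)$. So $v$ is injective on $K_2^{\tp}(A_\theta)$, and the map $K_2(A_\theta)\to K_2^{\tp}(A_\theta)$ is zero. The index map thus vanishes on $K_2(A_\theta)$. It vanishes in higher degrees by Lemma \ref{l:vanish}.

Theorem \ref{t:exist} now applies with $d=0$. It provides the class and the inclusion $M_n(\F_\theta)(\Ker\,h)\subseteq\mu_{(m-1)!}$. The opposite inclusion is part of Theorem \ref{t:indexone}.

For the last claim, pull $\F_\theta$ back along the homomorphism $\cc\to A_\theta$ given by the Rieffel projection. The additive character then takes the value $1$ on the rational vector space $K_3^{\rel}(\cc)$. The image of $M_3(\F_\theta)$ therefore contains all roots of unity.
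\end{proof}

\section{Proofs of properties of the $K$-theory of smooth functions}\label{s:proofs}
We use three theorems from algebraic $K$-theory.
\begin{enumerate}
\item \emph{Excision}, \cite{SW}. An $H$-unital algebra $J$ over $\qq$ satisfies excision. This applies when each finite subset of $J$ is fixed under left multiplication by some element of $J$. Examples are the algebras $C_c^\infty(\Omega)$ for a manifold $\Omega$, their quotients, and their tensor products with each other and with unital algebras.
\item \emph{Rigidity}, \cite{Gab}. If a prime $p$ is invertible in a commutative henselian local ring, then the map to the residue field is an isomorphism on mod $p$ $K$-theory in positive degrees.
\item \emph{Comparison}, \cite{Sus}. The map $K_j(\cc;\zz/p)\to K_j^{\tp}(\cc;\zz/p)$ is an isomorphism for $j\geq1$.
\end{enumerate}

\subsection{Unique divisibility}

\begin{proof}[Proof of Proposition \ref{p:rigid}]
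Fix a prime $p$. For a closed subset $Z\subseteq X$ let
\[
A(Z):=C^\infty(X)/C_c^\infty(X\setminus Z)
\]
be the ring of germs along $Z$. There is a natural map from the non-connective algebraic $K$-theory spectrum of $A(Z)$ to the periodic $K$-theory spectrum of the $C^*$-algebra $C(Z)$, see \cite{Ros}. Let $\Phi(Z)$ be the reduction mod $p$ of its fibre. For $Z=X$, the homotopy groups of this fibre in positive degrees are the groups $K_j^{\rel}(C^\infty(X))$. To see that $p$ acts bijectively on them, it is enough to prove that
\begin{equation}\label{eq:phi}
\pi_j\Phi(Z)=0\qquad\text{for all } j\geq1 \text{ and all closed } Z\subseteq X\, .
\end{equation}

The functor $\Phi$ has three properties.

First, it has Mayer-Vietoris sequences for closed subsets $Z_1$ and $Z_2$. Indeed, a partition of unity shows that $A(Z_1\cup Z_2)$ is the fibre product of $A(Z_1)$ and $A(Z_2)$ over $A(Z_1\cap Z_2)$. The maps in this square are surjective and their kernels satisfy excision. The corresponding property of $C^*$-algebra $K$-theory is standard.

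Second, $\Phi$ takes decreasing intersections to colimits. This holds because $A(\bigcap_iZ_i)$ is the colimit of the rings $A(Z_i)$, while $C(\bigcap_iZ_i)$ is the inductive limit of the $C^*$-algebras $C(Z_i)$.

Third, \eqref{eq:phi} holds when $Z$ is a point. In that case $A(Z)$ is a local ring with residue field $\cc$, and it is henselian by the implicit function theorem. So rigidity and comparison apply.

We embed $X$ in a Euclidean space and prove \eqref{eq:phi} by induction on the dimension of the affine span of $Z$. The empty set and points have been dealt with. Suppose that $\xi\in\pi_j\Phi(Z)$ is non-zero. By the second property and Zorn's lemma there is a minimal closed subset $Z'\subseteq Z$ on which $\xi$ remains non-zero. By the third property $Z'$ contains two distinct points. A hyperplane strictly separating them cuts $Z'$ into two proper closed subsets $Z_+$ and $Z_-$, and $\xi$ vanishes on both by minimality. So $\xi|_{Z'}$ comes from $\pi_{j+1}\Phi(Z_+\cap Z_-)$. This group is zero by the induction hypothesis, which is a contradiction.
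\end{proof}

\subsection{Algebraic lifts of the Bott class}

\begin{proof}[Proof of Proposition \ref{p:bott}]
Put $r:=(d+j)/2$. Let $J_1,\ldots,J_j$ be copies of $C_c^\infty(\rr)$ and let $J_{j+1},\ldots,J_r$ be copies of $C_c^\infty(\rr^2)$. We write $J_i^+$ for the unitalisations over $\cc$. For $i\leq j$ let $\xi_i\in K_1(J_i^+)$ be the class of a unit in $1+J_i$ with winding number one. For $i>j$ let $\xi_i\in K_0(J_i^+)$ be the Bott element of rank zero.

The external product
\[
\xi_1\cdots\xi_r\in K_j(J_1^+\otimes\cdots\otimes J_r^+)
\]
is killed by each of the $r$ augmentations. Applying excision once for each factor, we see that the common kernel of these augmentations is $K_j(J_1\otimes\cdots\otimes J_r)$. We push the product forward along
\[
J_1\otimes\cdots\otimes J_r\to C_c^\infty(\rr^d)\subseteq C^\infty(X)\, .
\]
The comparison map to topological $K$-theory respects external products, and the product of the Bott generators of the factors is a Bott generator of $\rr^d$. The resulting element of $K_j(C^\infty(X))$ therefore maps to $\pm\beta_j$.
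\end{proof}

\end{document}
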